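\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}^1}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}

\title{A short proof that the saddle connection graph\\ is quasi-isometric to the infinite-valent tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disarlo, Pan, Randecker, and Tang proved that every saddle connection graph admits a surjective $(30,29)$--quasi-isometry to the regular tree of countably infinite valence. We give a short proof based on plane Euclidean geometry, which improves the constants to $(1,22)$. The main observation is that every arc of slopes of angle $\pi/3$ contains a saddle connection that does not cross a given shortest one.
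\end{abstract}

\section{Introduction}

The \emph{saddle connection graph} $\A(S,q)$ of a half-translation surface $(S,q)$ has one vertex for each saddle connection, and two vertices are adjacent when the saddle connections do not cross. Minsky and Taylor showed that it embeds isometrically in the arc graph \cite{MT}. Its isomorphism type determines the surface up to affine equivalence \cite{DRT,Pan}. Its quasi-isometry type, by contrast, is the same for all surfaces: Disarlo, Pan, Randecker, and Tang constructed a surjective $(30,29)$--quasi-isometry from $\A(S,q)$ to the regular tree $T_\infty$ of countably infinite valence \cite[Theorem~1.1]{DPRT}. In this paper, we give an elementary proof of their theorem in the following sharper form.

\begin{theorem}[Quasi-isometry to $T_\infty$]\label{thm:main}
Let $(S,q)$ be any half-translation surface. There is a surjective map $f$ from the vertices of $\A(S,q)$ to the vertices of $T_\infty$ such that
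\[ d(\alpha,\beta)-16\;\le\; d_{T_\infty}\bigl(f(\alpha),f(\beta)\bigr)\;\le\; d(\alpha,\beta)+4 \]
for all saddle connections $\alpha,\beta$. It extends over the edges to a surjective $(1,22)$--quasi-isometry $\A(S,q)\to T_\infty$. In particular, both maps are surjective $(30,29)$--quasi-isometries.
\end{theorem}

The proof in \cite{DPRT} begins in the arc graph. It generalises the unicorn paths of \cite{HPW} to bicorn paths, straightens these to ladder paths, and controls their slopes using the Minsky--Taylor compactification of the universal cover. The ladder paths are shown to be bottlenecks, and are then used to study a partition of an auxiliary graph of slopes into slices.

None of these constructions is needed here. Given three slopes, we deform the surface so that they are equally spaced and take a shortest saddle connection. By the triangle inequality, it has a neighbour in each of the three arcs between the slopes (Lemma~\ref{lem:sector}). This makes it a centre for the three slopes, and a formula for distances in $\A(S,q)$ follows (Proposition~\ref{prop:formula}). Up to an additive error, that formula is the metric of a tree. The only results we quote are two classical facts about flat surfaces, stated in Theorem~\ref{thm:classical}. In particular, we do not assume that $\A(S,q)$ is connected or hyperbolic.

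We keep two ideas from \cite{DPRT}, and prove what we need of both. One is that edges with linked slopes are close: Lemmas~\ref{lem:perp} and~\ref{lem:link} are essentially \cite[Lemma~3.7]{DPRT}. The other is to find $T_\infty$ among the complementary intervals of balls: Propositions~\ref{prop:closed} and~\ref{prop:subdivide} are versions of \cite[Propositions~4.5 and~4.6]{DPRT}. The limiting argument for Proposition~\ref{prop:closed} goes back to Kobayashi and Luo; see \cite[Section~4.3]{MM} and \cite[Proposition~2.5]{Pan}.

The other steps also have antecedents. Short curves of flat metrics are used to find centres and projections in the curve graph in \cite{MM,Bow,TW}. Taking a shortest segment in a cone of angle $\pi/3$ is familiar from Yao's work on minimum spanning trees \cite{Yao}, and Lemma~\ref{lem:connected} imitates the description of Farey neighbours by empty triangles. The distance formula has the shape of the usual coding of a tree by a height function \cite{LG}. Finally, Kerr showed that every quasitree is $(1,C)$--quasi-isometric to some simplicial tree \cite{Kerr}, so the multiplicative constant $1$ is not unexpected.

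\section{Background}

This section fixes our conventions and describes how to draw part of a surface in the plane.

\subsection{Graphs and half-translation surfaces}

A map $f\colon X\to Y$ between metric spaces is a \emph{surjective $(K,C)$--quasi-isometry} if it is onto and
\[K^{-1}d_X(x,x')-C\le d_Y(f(x),f(x'))\le K\,d_X(x,x')+C\]
for all $x,x'\in X$. Edges of graphs have length $1$, and we write $d$ for the metric on $\A(S,q)$. A \emph{path} is a finite sequence of vertices in which consecutive terms are adjacent or equal.

A \emph{half-translation surface} $(S,q)$ is a closed connected surface $S$ with a finite non-empty set $\ZZ$ of \emph{singularities} and an atlas on $S\setminus\ZZ$ with transition maps $z\mapsto\pm z+c$. Each singularity is a cone point of the resulting flat metric, with angle a positive multiple of $\pi$. The angles $\pi$ and $2\pi$ are allowed. A straight segment has a \emph{slope} in $\RP=\R\cup\{\infty\}$ and a \emph{holonomy} (displacement) vector, defined up to sign.

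A \emph{separatrix} is a straight ray that starts at a singularity and continues until it meets a singularity, or forever. In the first case it is a \emph{saddle connection}. Two saddle connections \emph{cross} if they meet transversely outside $\ZZ$. Thus $d(\alpha,\beta)\le1$ exactly when $\alpha$ and $\beta$ do not cross, which is always the case when they are parallel.

The group $\SL$ acts by post-composition with charts. This leaves the graph $\A(S,q)$ unchanged and acts projectively on slopes.

\begin{theorem}[Classical facts]\label{thm:classical}
On any half-translation surface, the following hold.
\begin{enumerate}
\item[(i)] For every $L$, only finitely many saddle connections have length at most $L$.
\item[(ii)] The closure of a separatrix of slope $\theta$ either equals $S$ or contains a saddle connection of slope~$\theta$.
\end{enumerate}
\end{theorem}

For (i), apply \cite[Section~3]{Vor} to the orientation double cover. Statement (ii) is part of the trajectory structure of a quadratic differential \cite[\S11]{Str}: the closure of an infinite separatrix is a minimal component, whose boundary is a union of saddle connections of slope $\theta$.

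\subsection{Drawing in the plane}

Let $\ell$ be a separatrix starting at $p\in\ZZ$. Draw it in the plane, with its own slope, starting from a point $P$. Let $W$ be a point of the plane that is not on the opposite closed ray from $P$. Then $PW$ makes a signed angle in $(-\pi,\pi)$ with the drawing. Let $\ell_W$ be the separatrix obtained by turning $\ell$ about $p$ through this angle.

\begin{definition}[Visible points]
The point $W$ is \emph{visible} if $\ell_W$ is longer than $|PW|$. In that case, $\exp(W)\in S\setminus\ZZ$ is the point reached by travelling a distance $|PW|$ along $\ell_W$.
\end{definition}

These are just polar coordinates at $p$. The visible points form an open set, on which $\exp$ has the form $z\mapsto\pm z+c$ in charts; it need not be injective. If $W$ is not visible, then $\ell_W$ is a saddle connection with holonomy $W'-P$ for some point $W'\ne P$ of the segment $PW$.

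\begin{lemma}[Slopes are dense]\label{lem:dense}
The slopes of saddle connections are dense in $\RP$.
\end{lemma}

\begin{proof}
Otherwise, for a suitable $\ell$, an infinite open sector at $P$ is visible. It contains a disc of any given radius $R$, and $\exp$ sends the centre of that disc to a point at distance at least $R$ from $\ZZ$. This contradicts compactness of $S$.
\end{proof}

Now suppose that saddle connections $\alpha$ and $\beta$ cross. Take a chart around a crossing point and prolong their images to their full lengths. This \emph{draws} $\alpha$ and $\beta$ as segments $PQ$ and $XY$ that cross at an interior point $O$ (see Figure~\ref{fig}).

\begin{lemma}[Crossing lemma]\label{lem:cross}
The closed triangle $POX$ contains a point $W$, not on the side $PO$, such that $W-P$ is the holonomy of a saddle connection. This saddle connection has length at most $\max\{|PO|,|PX|\}$.
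\end{lemma}

\begin{proof}
Use the map $\exp$ for $\alpha$, starting from $P$. The point $O$ is visible, and near $O$ the map $\exp$ is inverse to the chosen chart. If the whole segment $OX$ were visible, its image would follow $\beta$ to an endpoint, giving $\exp(X)\in\ZZ$. This is impossible, so some point of $OX$ other than $O$ is not visible. The segment from $P$ to that point contains the required $W$.
\end{proof}

By symmetry, the lemma applies to each of the four triangles at $O$, viewed from either of its other two corners. We always name that corner first.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!20] (0,0)--(2.42,0)--(1.9,1.3)--cycle;
\draw[dotted] (0,0)--(1.9,1.3)--(4,0)--(2.9,-1.2)--cycle;
\draw[thick] (0,0) node[left]{$P$}--(4,0) node[right]{$Q$};
\draw[thick] (1.9,1.3) node[above]{$X$}--(2.9,-1.2) node[below]{$Y$};
\draw[dashed] (0,0)--(1.75,0.5) node[above]{\small$W$};
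\fill (1.75,0.5) circle (1.5pt);
\node[below left] at (2.42,0) {$O$};
\begin{scope}[xshift=8cm]
\draw[fill=gray!20] (0,0) circle (1.5);
\draw[thick] (-1.5,0) node[left]{$X$}--(1.5,0) node[right]{$Y$};
\draw (-1.382,-0.582)--(0.582,1.382);
\draw (1.382,-0.582)--(-0.582,1.382);
\node[below] at (-0.7,0) {$A$};
\node[below] at (0.7,0) {$B$};
\end{scope}
\end{tikzpicture}
\caption{Left: a drawing of two crossing saddle connections. Right: perpendicular lines through two interior points of a diameter meet inside the disc.}
\label{fig}
\end{figure}

\section{Paths and centres in the saddle connection graph}

In this section, we apply the crossing lemma twice: first to connect saddle connections by paths, and then to find a centre for any three slopes.

\subsection{Paths within an arc of slopes}

\begin{lemma}[Connecting through an arc]\label{lem:connected}
Let $\alpha$ and $\beta$ be non-parallel saddle connections, and let $J\subset\RP$ be either of the open arcs between their slopes. Then there is a path from $\alpha$ to $\beta$ all of whose intermediate vertices have slopes in $J$. In particular, $\A(S,q)$ is connected.
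\end{lemma}

\begin{proof}
Choose the signs of the holonomies $u$ of $\alpha$ and $v$ of $\beta$ so that their positive combinations have slopes in $J$. Let $\Delta(u,v)$ be the closed triangle with corners $0,u,v$. We induct on the number of holonomies of saddle connections in $\Delta(u,v)$, which is finite by Theorem~\ref{thm:classical}(i).

If $\alpha$ and $\beta$ do not cross, they form the required path. Otherwise, draw them with $Q-P=u$ and $X-Y=v$, so that $O=P+su=Y+tv$ for some $s,t\in(0,1)$. Exchanging $\alpha$ and $\beta$ if necessary, assume that $s\le t$. Then
\[O-P=su\qquad\text{and}\qquad X-P=su+(1-t)v\]
both lie in $\Delta(u,v)$. By Lemma~\ref{lem:cross}, some saddle connection $\gamma$ has holonomy $w\in\Delta(u,v)$ and slope in $J$. The triangles $\Delta(u,w)$ and $\Delta(w,v)$ lie in $\Delta(u,v)$, and they omit $v$ and $u$ respectively. Induction gives paths from $\alpha$ to $\gamma$ and from $\gamma$ to $\beta$, which we concatenate.
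\end{proof}

\subsection{Shortest saddle connections are centres}

The aim of this subsection is the following statement.

\begin{proposition}[Centres]\label{prop:centre}
For any three distinct slopes, there is a saddle connection $\sigma$ such that:
\begin{enumerate}
\item[(i)] each of the three closed arcs into which these slopes cut $\RP$ contains the slope of some $\gamma$ with $d(\sigma,\gamma)\le1$, and
\item[(ii)] every path whose ends realise two of the three slopes has a vertex within distance $3$ of $\sigma$.
\end{enumerate}
\end{proposition}

Call a saddle connection of minimal length a \emph{systole}. We need two properties of systoles.

\begin{lemma}[Systoles have neighbours in every sector]\label{lem:sector}
Let $\sigma$ be a systole and let $J\subset\RP$ be a closed arc of angle $\pi/3$. Then some saddle connection with slope in $J$ does not cross $\sigma$.
\end{lemma}

\begin{proof}
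Let $\gamma$ be shortest among the saddle connections with slope in $J$; it exists by Lemma~\ref{lem:dense} and Theorem~\ref{thm:classical}(i). Suppose that $\gamma$ crosses $\sigma$, and draw them as $PQ$ and $XY$ respectively.

Since $\sigma$ is a systole and $|XO|<|XY|$, Lemma~\ref{lem:cross} for the triangle $XOP$ gives $|XP|\ge|XY|$. In the same way, all four sides of the quadrilateral $PXQY$ have length at least $|XY|$. Hence $XY$ is a shortest side of the triangle $XPY$, and so
\[\angle XPO+\angle OPY=\angle XPY\le\pi/3.\]
The slope of $PO$ divides $J$ into two arcs whose angles add up to $\pi/3$. Therefore, after exchanging $X$ and $Y$ if necessary, every segment from $P$ to $OX$ has its slope in $J$. By the choice of $\gamma$, Lemma~\ref{lem:cross} for the triangle $POX$ now gives $|PX|\ge|PQ|$. This yields the contradiction
\[|PQ|+|XY|\le|PX|+|QY|<|PO|+|OX|+|QO|+|OY|=|PQ|+|XY|.\qedhere\]
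\end{proof}

\begin{lemma}[Systoles and perpendicular pairs]\label{lem:perp}
If two perpendicular saddle connections $\alpha$ and $\alpha'$ both cross a systole $\sigma$, then they cross each other.
\end{lemma}

\begin{proof}
Draw $\sigma$ as $XY$ and use the map $\exp$ for $\sigma$, starting from $X$. The open disc $D$ with diameter $XY$ is visible, because its points are at distance less than $|XY|$ from $X$. Let $A$ and $B$ be points of $XY$ at which $\alpha$ and $\alpha'$ cross $\sigma$. The chords of $D$ through $A$ and $B$ with the slopes of $\alpha$ and $\alpha'$ are mapped by $\exp$ into $\alpha$ and $\alpha'$ respectively. Their lines are perpendicular, so they meet on the circle with diameter $AB$ (a single point if $A=B$). This circle lies in $D$, hence $\alpha$ crosses $\alpha'$.
\end{proof}

Two pairs of slopes are \emph{linked} if they have a slope in common, or if they consist of four distinct slopes that alternate around $\RP$. Two paths are \emph{linked} if the slopes of their ends form linked pairs.

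\begin{lemma}[Linked paths are close]\label{lem:link}
Two linked paths come within distance $2$ of each other.
\end{lemma}

\begin{proof}
We may assume that no vertex of one path is parallel to a vertex of the other. The end slopes of the second path separate those of the first, so they separate the slopes of some consecutive vertices $\alpha,\alpha'$ of the first path. Separation is symmetric, so the slopes of $\alpha,\alpha'$ in turn separate those of some consecutive vertices $\beta,\beta'$ of the second path.

Use $\SL$ to make $\alpha$ horizontal and $\alpha'$ vertical. The slopes of $\beta$ and $\beta'$ now have opposite signs, and a diagonal matrix makes their product $-1$. Both pairs are then perpendicular. By Lemma~\ref{lem:perp}, a systole of the deformed surface is within distance $1$ of both $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:centre}]
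Use $\SL$ to give each of the three arcs angle $\pi/3$, and let $\sigma$ be a systole of the deformed surface. Then (i) is Lemma~\ref{lem:sector}.

The end slopes of a path as in (ii) cut $\RP$ into two closed arcs. By (i), these contain the slopes of saddle connections $\gamma$ and $\gamma'$ respectively, both within distance $1$ of $\sigma$. The path $\gamma,\sigma,\gamma'$ is linked with the given one, so (ii) follows from Lemma~\ref{lem:link}.
\end{proof}

\section{Quasi-isometry via a height function}

In this section, we express distances in $\A(S,q)$ through a function on $\RP$, and show that the superlevel sets of this function form a copy of $T_\infty$.

Fix a saddle connection $\alpha_0$, rotate the surface so that it has slope $\infty$, and write $r(\alpha)=d(\alpha_0,\alpha)$. This is finite by Lemma~\ref{lem:connected}.

\begin{definition}[Height of a slope]
The \emph{height} $h(\theta)$ of $\theta\in\RP$ is the minimum of $r$ over the saddle connections of slope $\theta$. If there are none, we set $h(\theta)=+\infty$.
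\end{definition}

Thus $h(\infty)=0$, and $h\ge1$ on $\R$. As parallel saddle connections do not cross,
\begin{equation}\label{eq:hr}
h(a)\le r(\alpha)\le h(a)+1\qquad\text{whenever $\alpha$ has slope $a$.}
\end{equation}

\subsection{A distance formula}

\begin{proposition}[Distance formula]\label{prop:formula}
Let $\alpha$ and $\beta$ have slopes $a\le b$ in $\R$, and let $m$ be the minimum of $h$ on $[a,b]$. Then
\[ r(\alpha)+r(\beta)-2m-4\;\le\; d(\alpha,\beta)\;\le\; r(\alpha)+r(\beta)-2m+14. \]
\end{proposition}

\begin{proof}
Choose $\gamma$ with slope in $[a,b]$ and $r(\gamma)=m$. A geodesic from $\alpha$ to $\beta$ is linked with a geodesic from $\alpha_0$ to $\gamma$. By Lemma~\ref{lem:link}, the former has a vertex $\delta$ with $r(\delta)\le m+2$. Hence
\[d(\alpha,\beta)=d(\alpha,\delta)+d(\delta,\beta)\ge r(\alpha)+r(\beta)-2(m+2).\]

If $a=b$, the upper bound holds because $d(\alpha,\beta)\le1$ and $m\le r(\alpha),r(\beta)$. Otherwise, let $\sigma$ be given by Proposition~\ref{prop:centre} for the slopes $a,b,\infty$. Part (i), for the arc $[a,b]$, gives $r(\sigma)\ge m-1$. By part (ii), geodesics from $\alpha_0$ to $\alpha$ and to $\beta$ pass within distance $3$ of $\sigma$, so
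\[r(\sigma)+d(\sigma,\alpha)\le r(\alpha)+6\qquad\text{and}\qquad r(\sigma)+d(\sigma,\beta)\le r(\beta)+6.\]
Adding these gives $d(\alpha,\beta)\le r(\alpha)+r(\beta)+12-2(m-1)$.
\end{proof}

\subsection{The tree of intervals}

\begin{proposition}[Sublevel sets are closed]\label{prop:closed}
For each integer $k\ge0$, the set $\{h\le k\}$ is closed in $\RP$.
\end{proposition}

\begin{proof}
Suppose that $\theta_n\to\theta$ and $h(\theta_n)\le k$. Choose paths $\alpha_0=\alpha_{0,n},\alpha_{1,n},\dots,\alpha_{k,n}$ with $\alpha_{k,n}$ of slope $\theta_n$, and orient these saddle connections. The directions at the singularities form a compact set. After passing to a subsequence, for each $i$ the initial direction of $\alpha_{i,n}$ therefore converges to that of a separatrix $\ell_i$. Let $\phi_i$ be its slope and $L_i$ its closure. Then $L_0=\alpha_0$ and $\phi_k=\theta$.

Since visibility is an open condition, the distance from $x$ to $\alpha_{i,n}$ tends to $0$ for every $x\in\ell_i\setminus\ZZ$, and hence for every $x\in L_i$. It follows that
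\begin{equation}\label{eq:limits}
\phi_{i-1}\ne\phi_i\quad\Longrightarrow\quad L_{i-1}\cap L_i\subseteq\ZZ.
\end{equation}
Indeed, in a small Euclidean disc around a common point outside $\ZZ$, the saddle connections $\alpha_{i-1,n}$ and $\alpha_{i,n}$ would contain chords converging to different diameters. They would then cross for large $n$.

We now choose a path $\alpha_0=\beta_0,\beta_1,\dots,\beta_k$ with $\beta_i\subseteq L_i$ of slope $\phi_i$. If $L_i=S$, then $\phi_i=\phi_{i-1}$ by \eqref{eq:limits}, and we take $\beta_i=\beta_{i-1}$. Otherwise, Theorem~\ref{thm:classical}(ii) provides a saddle connection $\beta_i\subseteq L_i$ of slope $\phi_i$, and it does not cross $\beta_{i-1}$ by \eqref{eq:limits}. This path shows that $h(\theta)\le k$.
\end{proof}

For $k\ge0$, let $\I(k)$ be the set of components of $\{h>k\}$. By Proposition~\ref{prop:closed}, these are open intervals in $\R$ whose endpoints in $\RP$ have height at most $k$. Note that $\I(0)=\{\R\}$.

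\begin{proposition}[Each interval splits infinitely often]\label{prop:subdivide}
Every $I\in\I(k)$ contains infinitely many slopes of height $k+1$, and countably infinitely many members of $\I(k+1)$.
\end{proposition}

\begin{proof}
An endpoint $a$ of $I$ is the slope of some $\alpha$ with $r(\alpha)\le k$. By Lemma~\ref{lem:dense}, there are arbitrarily short open arcs $J\subset I$ from $a$ to the slope $b\in I$ of a saddle connection $\beta$. In the path from $\alpha$ to $\beta$ given by Lemma~\ref{lem:connected}, the vertex after $\alpha$ has its slope in $J\cup\{b\}$. This slope lies in $I$, so its height is exactly $k+1$. Thus slopes of height $k+1$ in $I$ accumulate at $a$.

There are only countably many saddle connections, so between any two of these slopes lies a slope of infinite height. Hence $I$ contains infinitely many members of $\I(k+1)$. As these are disjoint open intervals, there are countably many.
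\end{proof}

Let $T$ be the rooted tree whose vertices at depth $k$ are the members of $\I(k)$, where the parent of $I\in\I(k+1)$ is the member of $\I(k)$ containing it. By Proposition~\ref{prop:subdivide}, every vertex has countably infinitely many children, so $T\cong T_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha$ has slope $a\in\R$, let $f(\alpha)$ be the deepest vertex of $T$ containing $a$, which lies in $\I(h(a)-1)$. Send vertical saddle connections to the root. By the first assertion of Proposition~\ref{prop:subdivide}, every vertex of $T$ is in the image of $f$.

Let $\alpha$ and $\beta$ have slopes $a\le b$ in $\R$, and let $m$ be the minimum of $h$ on $[a,b]$. The slopes $a$ and $b$ lie in a common member of $\I(k)$ exactly when $k<m$. So the deepest common ancestor of $f(\alpha)$ and $f(\beta)$ has depth $m-1$, and
\[d_T(f(\alpha),f(\beta))=h(a)+h(b)-2m.\]
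Proposition~\ref{prop:formula} and \eqref{eq:hr} now give
\[-4\le d(\alpha,\beta)-d_T(f(\alpha),f(\beta))\le16.\]
These bounds also hold when $\alpha$ is vertical. If $\beta$ has slope $b\in\R$, then the distance in $T$ is $h(b)-1$, while $h(b)-1\le d(\alpha,\beta)\le h(b)+2$. If $\beta$ is vertical too, then the distance in $T$ is $0$ and $d(\alpha,\beta)\le1$.

Finally, map each edge of $\A(S,q)$ at constant speed onto the geodesic between the images of its ends, which has length at most $5$. The image of this extension is connected and contains all vertices, so it is all of $T$. Moving a point of $\A(S,q)$ to a nearest vertex moves it by at most $1/2$ and its image by at most $5/2$. The additive error is therefore at most $16+1+5=22$.
\end{proof}

\end{document}
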